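\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uV}{\underline{V}}
\newcommand{\uv}{\underline{v}}

\begin{document}

\title{Bunching and Jointness in the Optimal Taxation of Couples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
We study the optimal income tax for households whose members have privately known abilities. The usual first-order approach to this problem ignores global incentive constraints. We prove that it is valid, however strong the taste for redistribution, if marginal welfare weights are convex and abilities are regular. Regularity covers lognormal abilities, including a range of positive correlations, and a class of independent distributions that allows Pareto tails. The optimal tax is then smooth and there is no bunching. The key step shows that indirect utility is convex in a particular power of ability. We use this result to determine when the negative jointness proposed by Kleven, Kreiner, and Saez holds at the true optimum. With independent regular abilities, each spouse's marginal tax rate strictly decreases in the other's earnings. This conclusion fails for the positively correlated lognormal distributions, and it fails for some independent distributions that are not regular.

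\section{Introduction}

A government that taxes couples has to decide how the marginal tax rate of one spouse should depend on the earnings of the other. Since it observes neither spouse's ability, it faces a screening problem with a multidimensional type (Mirrlees, 1976). Kleven, Kreiner, and Saez (2006, 2007, 2009) proposed a striking answer. If abilities are independent and marginal welfare weights are convex, the tax should display \emph{negative jointness}: the more one spouse earns, the lower the other's marginal rate.

When both spouses choose their hours, this answer rests on the \emph{first-order approach}, which keeps only local incentive constraints. So do most other analytical results on multidimensional taxation. In one dimension the omitted constraint is monotonicity, and it can be checked from the optimal tax formula. In several dimensions the omitted constraint is convexity of the solution to a nonlinear partial differential equation. It often binds in monopoly pricing (Rochet and Chon\'e, 1998), and it can bind in calibrated tax problems (Boerma, Tsyvinski, and Zimin, 2022). The first-order approach has been justified for problems that separate across spouses, for small perturbations of them, and by numerical checks. Is it valid for a given welfare function and a given distribution of abilities? And is jointness negative once all incentive constraints are imposed?

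We answer these questions in the standard model with quasilinear, isoelastic preferences. Our main result gives conditions on the primitives under which the solution of the relaxed problem is incentive compatible, for any number of earners. The conditions restrict the shapes of the welfare function and of the density. They place no upper bound on inequality aversion. Existence and smoothness of the solution are part of the conclusion.

As an illustration, suppose the spouses have the same labor supply elasticity, and their log abilities are jointly normal with equal variances and nonnegative correlation. Let social welfare be the average of log utility, or of any more concave power of utility. For all values of these parameters, the optimal tax is smooth, its marginal rates lie strictly between zero and one, and different couples choose different earnings. If the correlation is zero, jointness is strictly negative at every pair of earnings. If the correlation is positive, however small, jointness is positive for some poor couples and negative for some rich ones.

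The main step is to prove more than incentive compatibility requires. A type can be described by its marginal costs of effort, and incentive compatibility asks that indirect utility be convex in these costs. The optimality equation is not well suited to proving this, even for a lognormal density. We measure an ability $w$ instead by $s=w^{(1+\eps)/(2+\eps)}$, where $\eps$ is the labor supply elasticity. Convexity in $s$ is a stronger property, but in this variable the equation satisfies a maximum principle for convexity.

Some restriction on the distribution is unavoidable. We construct independent and identically distributed abilities, with a smooth positive density, for which no negatively joint tax is optimal. Independence and convex welfare weights are therefore not enough once global incentive constraints are taken into account.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:ic} describes the incentive constraints. Section~\ref{sec:optimal} contains the main result, and Section~\ref{sec:joint} treats jointness. Proofs not given in the text are in the Appendix.

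\paragraph{Related Literature}
The model extends Mirrlees (1971), in the quasilinear form of Diamond (1998). Kleven, Kreiner, and Saez (2009) establish negative jointness when the second earner decides only whether to work. For two continuous choices, Kleven, Kreiner, and Saez (2006) show that some negative jointness improves on the best separable tax, and they find it in simulations of the optimum. Their 2007 paper derives it from the first-order conditions, for a regular solution without bunching, and argues that bunching is absent when redistribution is weak. The link between convex welfare weights and negative jointness in the relaxed problem is thus theirs. We add a proof that the relaxed solution is the optimum, and an example in which the conclusion fails at the optimum.

The closest recent paper is Golosov and Krasikov (2025), who work with exogenous Pareto weights. With random matching and separable weights, they show that the first-order approach is valid for couples exactly when it is valid for each spouse. They extend this to nearby economies in which the solution varies smoothly, and numerically beyond. They also find that jointness is positive at low and negative at high earnings under realistic assumptions. Our welfare weights are endogenous and nonseparable, and our validity result is global and allows correlation. Theorem~\ref{thm:corr} is a counterpart of their finding on jointness. Spiritus, Lehmann, Renes, and Zoutman (2025) derive optimality conditions for smooth multidimensional tax schedules and compute them. Boerma, Tsyvinski, and Zimin (2022) characterize optima with bunching, in a model with income effects and an outside option.

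Our formulation of incentive compatibility is that of Rochet (1987). The comparison of a function at two points and at their midpoint is the concavity maximum principle of Korevaar (1983), developed further by Kennington (1985) and Alvarez, Lasry, and Lions (1997). Our counterexample starts from a two-by-two problem of the kind studied by Armstrong and Rochet (1999). It is related in spirit to the nonmonotone optimal mechanisms that Hart and Reny (2015) find for independent goods.

\section{Model}\label{sec:model}

A household has $n\ge1$ earners with abilities $w\in(0,\infty)^n$, which are its private information. If it consumes $c$ and earns $y\in[0,\infty)^n$, its utility is
\begin{equation}\label{eq:utility}
c-\sum_k\frac{\eps_k}{1+\eps_k}\Big(\frac{y_k}{w_k}\Big)^{1+1/\eps_k},
\end{equation}
where $\eps_k>0$ is the labor supply elasticity of earner $k$. Without taxes, earner $k$ would earn $w_k^{1+\eps_k}$. We assume that this has a finite mean.

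An \emph{allocation} assigns $(c(w),y(w))$ to each type, and $V(w)$ denotes the resulting utility. It is \emph{incentive compatible} if no type prefers the bundle of another type. The government evaluates utility by a function $\Psi:(\uv,\infty)\to\R$. We consider allocations with $V>\uv$ for which consumption, earnings, the disutility of work and $\Psi(V)$ are integrable. The government solves
\begin{equation}\label{eq:P}
\max\ \E[\Psi(V)]\quad\text{s.t.}\quad \E\Big[\sum_k y_k-c\Big]\ge G\ \text{ and incentive compatibility.}\tag{P}
\end{equation}
We assume that some incentive-compatible allocation raises strictly more than the revenue requirement $G$. Throughout, smooth means $C^\infty$.

\begin{assumption}\label{ass:psi}
$\Psi$ is smooth, $\Psi'>0$, $\Psi''<0$, $\Psi'''\ge0$, and $\Psi'(v)\to0$ as $v\to\infty$. Either $\uv=-\infty$, or $\uv=0$ and $\liminf_{v\to0}v\Psi'(v)>0$.
\end{assumption}

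The substantive condition is that the marginal welfare weight $\Psi'$ is convex. The assumption holds for $-e^{-\alpha v}$ with $\alpha>0$, for $\log v$, and for $-v^{-\alpha}$ with $\alpha>0$.

To state the condition on abilities, let
\[
\beta_k:=\frac{2+\eps_k}{1+\eps_k},\qquad \gamma_k:=\frac{\eps_k}{2+\eps_k},\qquad s_k:=w_k^{1/\beta_k},\qquad u_k:=\log s_k .
\]
Thus $u_k$ is a rescaled log ability. We write $f=e^{-W}$ for the density of $u$ on $\R^n$, and $W_k$, $W_{kj}$ for the partial derivatives of $W$.

\begin{assumption}[Regularity]\label{ass:reg}
One of the following holds.
\begin{enumerate}[(a)]
\item Abilities are independent, and $W(u)=\sum_k h_k(u_k)$ with $h_k$ smooth, $h_k''>0$ and $h_k'''\ge-h_k''$.
\item $u$ is normally distributed. Its inverse covariance matrix $\Lambda$ has nonpositive off-diagonal entries and positive row sums, and the matrix $\big((\gamma_k+\gamma_j)\Lambda_{kj}\big)_{k,j}$ is positive semidefinite.
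\end{enumerate}
\end{assumption}

\begin{example}
Part (a) says that the density of log ability is log-concave and that its curvature does not fall too quickly. It holds for all lognormal, gamma and Weibull abilities. It also holds for the generalized beta densities with $h_k(t)=-\alpha t+C\log(1+e^{t-t_0})+\text{const}$, where $\alpha>0$ and $C>\alpha+2+\eps_k$. For these, untaxed earnings have a Pareto tail whose index can be any number above one.

For a couple, let $\sigma_k$ be the standard deviation of $u_k$. Part (b) says that the correlation is nonnegative, less than $\min\{\sigma_1/\sigma_2,\sigma_2/\sigma_1\}$, and at most $2\sqrt{\gamma_1\gamma_2}/(\gamma_1+\gamma_2)$. With equal elasticities and variances, every correlation in $[0,1)$ is allowed.
\end{example}

\paragraph{Discussion}
As is standard in optimal taxation, households have no outside option and abilities range down to zero. Both features distinguish the model from the monopoly examples in which bunching is prevalent. Our conditions are sufficient, and we do not claim that they are necessary. They exclude income effects, power welfare functions less concave than the logarithm, and the Pareto--lognormal distribution.

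\section{Characterizing incentive-compatible allocations}\label{sec:ic}

We regard $V$ as a function of $u$ and write $\partial_k$ for the derivative in $u_k$. The local incentive constraints are the envelope conditions
\begin{equation}\label{eq:env}
\partial_kV=\beta_k\,(y_k/w_k)^{1+1/\eps_k},\qquad k=1,\dots,n.
\end{equation}
By \eqref{eq:utility} and \eqref{eq:env}, the function $V$ determines earnings and consumption. We write $U$ for the same function expressed in the variable $s$, so that $U(s)=V(u)$.

\begin{lemma}\label{lem:ic}
If an allocation is incentive compatible, then $V$ is locally Lipschitz and \eqref{eq:env} holds almost everywhere. Conversely, suppose $V$ is smooth with positive partial derivatives and $U$ is convex. Then the allocation determined by $V$ is incentive compatible, and $w\mapsto y(w)$ is an injective local diffeomorphism.
\end{lemma}

\begin{proof}
Let $\theta_k:=w_k^{-(1+1/\eps_k)}$ and $x_k:=\frac{\eps_k}{1+\eps_k}y_k^{1+1/\eps_k}$, so that utility is $c-\theta\cdot x$. Incentive compatibility holds exactly when $V$ is convex in $\theta$ and $-x$ is a subgradient at every type (Rochet, 1987). A finite convex function is locally Lipschitz, and $\nabla_\theta V=-x$ is \eqref{eq:env}.

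For the converse, note that $s_k=\theta_k^{-\gamma_k}$ has a positive second derivative in $\theta_k$. The Hessian of $V$ in $\theta$ is the sum of a matrix congruent to $D^2U$ and the diagonal matrix with entries $(\partial U/\partial s_k)\,s_k''(\theta_k)>0$. It is therefore positive definite, which gives both claims.
\end{proof}

\section{Characterizing optimal taxes}\label{sec:optimal}

\subsection{Formulating the government's problem}

The \emph{relaxed problem} replaces incentive compatibility in \eqref{eq:P} by the requirement that $V$ be locally Lipschitz and satisfy \eqref{eq:env} almost everywhere. If $u_k=t$ and $\partial_kV=p$, then earner $k$'s earnings net of disutility are
\[
S_k(t,p):=e^{\beta_kt}(p/\beta_k)^{\eps_k/(1+\eps_k)}-\gamma_kp .
\]
For a multiplier $\lambda>0$ on the budget, the Lagrangian is proportional to
\[
J_\lambda(V):=\int\Big[\sum_kS_k(u_k,\partial_kV)-V+\Psi(V)/\lambda\Big]f\,du .
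\]
The function $S_k$ is concave in $p$. We denote its derivative in $p$ by $R_k$, and the inverse of $R_k(t,\cdot)$ by $P_k(t,\cdot)$:
\[
R_k(t,p)=\gamma_k\Big[e^{\beta_kt}\Big(\frac{\beta_k}{p}\Big)^{\frac1{1+\eps_k}}-1\Big],\qquad
P_k(t,\rho)=\beta_ke^{(2+\eps_k)t}\Big(1+\frac{\rho}{\gamma_k}\Big)^{-1-\eps_k}.
\]
We call $\rho_k:=R_k(u_k,\partial_kV)$ the \emph{wedge} of earner $k$. If $1-\tau_k$ is the marginal disutility of $k$'s earnings, so that $\tau_k$ is the marginal tax rate, then $\rho_k=\gamma_k\tau_k/(1-\tau_k)$. With $g:=\Psi'/\lambda$, the Euler--Lagrange equation of $J_\lambda$ is
\begin{equation}\label{eq:EL}
\D V:=\sum_k\big(\partial_k\rho_k-W_k\rho_k\big)=g(V)-1 .
\end{equation}
This is the familiar multidimensional optimal tax formula. Bounds on the solution take the place of boundary conditions.

\begin{lemma}\label{lem:verify}
Let $V$ be a smooth solution of \eqref{eq:EL} on $\R^n$ with positive partial derivatives. Suppose that, for constants $v_0>\uv$, $v^*$ and $C$,
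\begin{equation}\label{eq:bounds}
v_0\le V\le v^*+\sum_kw_k^{1+\eps_k},\qquad 0\le\rho_k\le C(1+|u_k|).
\end{equation}
Then $V$ is the unique maximizer of $J_\lambda$ among allocations satisfying the local incentive constraints, and $\E[g(V)]=1$.
\end{lemma}

\subsection{Optimal taxes}

We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{ass:psi} and~\ref{ass:reg} hold. The relaxed problem has a solution, unique up to null sets. This solution is incentive compatible and hence is the unique solution of \eqref{eq:P}. Moreover:
\begin{enumerate}[(i)]
\item Indirect utility is smooth, and it is convex in $s$.
\item The earnings map $w\mapsto y(w)$ is a diffeomorphism of $(0,\infty)^n$ onto itself. The optimum is implemented by a smooth tax $T:(0,\infty)^n\to\R$ with $0<\partial T/\partial y_k<1$.
\item At every type, $\partial\log y_k/\partial\log w_k\ge 2(1+\eps_k)/(2+\eps_k)$.
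\end{enumerate}
\end{theorem}

Part (ii) rules out bunching. Part (iii) says that the optimum stays away from bunching by a margin that depends neither on the welfare function nor on the distribution. The bound exceeds one, so hours worked, $y_k/w_k$, strictly increase with own ability.

\subsection{Proof sketch}\label{sec:sketch}

Given Lemmas~\ref{lem:ic} and~\ref{lem:verify}, the work lies in the following result.

\begin{proposition}\label{prop:core}
Suppose Assumptions~\ref{ass:psi} and~\ref{ass:reg} hold. For each $\lambda>0$, equation \eqref{eq:EL} has a smooth solution with positive partial derivatives that satisfies \eqref{eq:bounds}, has positive wedges, and is convex in $s$. The constants in \eqref{eq:bounds} can be chosen uniformly for $\lambda$ in a compact subset of $(0,\infty)$.
\end{proposition}

To see why the variable $s$ helps, let $z_k:=s_k(1-\tau_k)$, and let subscripts on $U$ denote derivatives in $s$. The definitions give
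\begin{equation}\label{eq:z}
U_k=\beta_kz_k^{1+\eps_k},\qquad \rho_k=\gamma_k(s_k/z_k-1),\qquad y_k=s_k^2z_k^{\eps_k}.
\end{equation}
So $z$ is a function of $\nabla U$ alone, and for a given gradient the wedge is affine in $s$. Substituting into \eqref{eq:EL} yields
\begin{equation}\label{eq:ELs}
\sum_k\frac{\gamma_k}{(2+\eps_k)z_k^{2+\eps_k}}\,s_k^2U_{kk}+B(s,z)+g(U)=1,
\end{equation}
where
\[
B(s,z):=\sum_k\gamma_k\Big[\Big(\frac{s_k}{z_k}-1\Big)W_k(u)-\frac{s_k}{z_k}\Big].
\]
For one lognormal earner, $B(\cdot,z)$ is a positive combination of $s\log s$ and $-\log s$, plus an affine function, so it is convex. Positive correlation adds the convex terms $s_k\log(s_k/s_j)$. In general, Assumption~\ref{ass:reg} makes $B(\cdot,z)$ convex on the set $s\ge z$, where marginal tax rates are nonnegative.

Suppose $U$ is not convex, and consider two types at whose midpoint $U$ lies as far as possible above the chord. The gradient of $U$ is the same at all three points, and so is $z$. Compare the left side of \eqref{eq:ELs} at the midpoint with its average at the two types. The first term is weakly smaller at the midpoint, by the second-order condition for scaling the $k$th coordinate of both types. The second term is weakly smaller because $B$ is convex. The third is strictly smaller because $g$ is convex and decreasing. Yet the sum equals one at all three points, a contradiction.

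This argument needs a smooth solution, nonnegative wedges, and a worst pair of types. The Appendix obtains all three by solving \eqref{eq:EL} on large cubes. The natural condition of a zero wedge at the lowest ability would not do, because the wedge can then rise so steeply that it causes bunching. We impose a large wedge there instead, and its effect vanishes as the cube grows.

\section{Jointness}\label{sec:joint}

Let $n=2$. A smooth tax is \emph{negatively joint} if $T_{12}:=\partial^2T/\partial y_1\partial y_2\le0$. More generally, we use this term for any submodular $T$. Under such a tax, the household's objective is supermodular in $(y,w)$, so $V$ is supermodular (Topkis, 1998).

At the optimum of Theorem~\ref{thm:main} there is also a pointwise relation. In the notation of the proof of Lemma~\ref{lem:ic}, consumption as a function of $x$ has gradient $\theta$ and Hessian $-(D^2_\theta V)^{-1}$. Since $T=y_1+y_2-c$ and $\det D^2_\theta V>0$,
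\begin{equation}\label{eq:sign}
\operatorname{sign}T_{12}(y(w))=-\operatorname{sign}\partial_1\partial_2V .
\end{equation}

\subsection{Independent abilities}

\begin{theorem}\label{thm:neg}
Suppose $n=2$ and Assumptions~\ref{ass:psi} and~\ref{ass:reg}(a) hold. Then the optimal tax satisfies $T_{12}<0$ at all positive earnings, and each spouse's earnings strictly increase with the other's ability.
\end{theorem}

The intuition is that of Kleven, Kreiner, and Saez. Taxing one spouse at the margin redistributes among couples who differ in that spouse's ability. When the other spouse earns more, these couples are all better off. Their welfare weights then differ less, because $\Psi'$ is convex, and less distortion is warranted. Independence ensures that the other spouse's earnings carry no further information.

\subsection{Correlated abilities}

Among the lognormal distributions that we cover, independence is also necessary for negative jointness.

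\begin{theorem}\label{thm:corr}
Suppose $n=2$, Assumptions~\ref{ass:psi} and~\ref{ass:reg}(b) hold, and the correlation is positive. For every $\bar y>0$, the optimal tax has $T_{12}>0$ at some point with $y_1,y_2<\bar y$, and $T_{12}<0$ at some point with $y_1,y_2>\bar y$.
\end{theorem}

With positive correlation, someone whose partner has very low ability is expected to have low ability too. A moderate earner with such a partner is then in the thin upper tail of the conditional distribution, where high marginal rates raise little revenue. This force works against negative jointness at the bottom.

\subsection{Irregular distributions}

The sign argument in the proof of Theorem~\ref{thm:neg} uses independence but not the shape of the marginals. One might therefore hope that negative jointness survives bunching. It does not.

\begin{theorem}\label{thm:counter}
Let $n=2$, $\eps_1=\eps_2$ and $\Psi(v)=-e^{-v}$. There are independent and identically distributed abilities, with a smooth positive density on $(0,\infty)$, and a revenue requirement such that no negatively joint tax is optimal.
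\end{theorem}

The example is built from three ability levels. The middle level is rare and close to the high one. A couple with two middle abilities is rich, so the government lowers its utility until it is tempted by another couple's bundle. The best such bundles have one spouse working without distortion, which is unattractive at middle ability. The couple's utility can thus be pushed below the level that supermodularity requires.

\section{Conclusion}

For regular abilities and convex welfare weights, the multidimensional optimal tax formula describes the true optimum, at any strength of redistribution. This makes negative jointness a consequence of primitives when regular abilities are independent. Neither independence nor regularity can simply be dropped.

Several questions remain. We do not know whether a different change of variables can accommodate income effects or Pareto--lognormal abilities. Theorem~\ref{thm:main} allows any number of earners, but our proof of negative jointness is specific to two.

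\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alvarez, O., J.-M. Lasry, and P.-L. Lions (1997). Convex viscosity solutions and state constraints. \emph{Journal de Math\'ematiques Pures et Appliqu\'ees} 76, 265--288.

Armstrong, M., and J.-C. Rochet (1999). Multi-dimensional screening: A user's guide. \emph{European Economic Review} 43, 959--979.

Boerma, J., A. Tsyvinski, and A. P. Zimin (2022). Bunching and taxing multidimensional skills. arXiv:2204.13481.

Diamond, P. A. (1998). Optimal income taxation: An example with a U-shaped pattern of optimal marginal tax rates. \emph{American Economic Review} 88, 83--95.

Gilbarg, D., and N. S. Trudinger (2001). \emph{Elliptic Partial Differential Equations of Second Order}. Springer.

Golosov, M., and I. Krasikov (2025). The optimal taxation of couples. \emph{Quarterly Journal of Economics} 140, 2163--2211.

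Hart, S., and P. J. Reny (2015). Maximal revenue with multiple goods: Nonmonotonicity and other observations. \emph{Theoretical Economics} 10, 893--922.

Kennington, A. U. (1985). Power concavity and boundary value problems. \emph{Indiana University Mathematics Journal} 34, 687--704.

Kleven, H. J., C. T. Kreiner, and E. Saez (2006). The optimal income taxation of couples. NBER Working Paper 12685.

Kleven, H. J., C. T. Kreiner, and E. Saez (2007). The optimal income taxation of couples as a multi-dimensional screening problem. CESifo Working Paper 2092.

Kleven, H. J., C. T. Kreiner, and E. Saez (2009). The optimal income taxation of couples. \emph{Econometrica} 77, 537--560.

Korevaar, N. J. (1983). Convex solutions to nonlinear elliptic and parabolic boundary value problems. \emph{Indiana University Mathematics Journal} 32, 603--614.

Mirrlees, J. A. (1971). An exploration in the theory of optimum income taxation. \emph{Review of Economic Studies} 38, 175--208.

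Mirrlees, J. A. (1976). Optimal tax theory: A synthesis. \emph{Journal of Public Economics} 6, 327--358.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16, 191--200.

Rochet, J.-C., and P. Chon\'e (1998). Ironing, sweeping, and multidimensional screening. \emph{Econometrica} 66, 783--826.

Spiritus, K., \'E. Lehmann, S. Renes, and F. T. Zoutman (2025). Optimal taxation with multiple incomes and types. \emph{Theoretical Economics} 20, 543--581.

Topkis, D. M. (1998). \emph{Supermodularity and Complementarity}. Princeton University Press.

\endgroup

\appendix
\section{Omitted proofs}

We use three standard facts from Gilbarg and Trudinger (2001). In each, the coefficients $a_k$ lie between two positive constants on a ball, and the estimates hold on a smaller concentric ball.
\begin{enumerate}[(E1)]
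\item (Theorem 8.24.) A weak solution of $\sum_k\partial_k(a_k\partial_k\phi)=\operatorname{div}F$ satisfies $\|\phi\|_{C^\alpha}\le C(\|\phi\|_\infty+\|F\|_\infty)$. The exponent $\alpha\in(0,1)$ depends only on $n$ and the bounds on the $a_k$.
\item (Theorems 6.2 and 6.17.) A $C^{2,\alpha}$ solution of $\sum_ka_k\partial_k^2\phi=F$ satisfies $\|\phi\|_{C^{2,\alpha}}\le C(\|\phi\|_\infty+\|F\|_{C^\alpha})$, where $C$ depends on the $C^\alpha$ norms of the $a_k$. Each further derivative of $a_k$ and $F$ in $C^\alpha$ gives one further derivative of $\phi$, with the corresponding estimate.
\item (Theorem 3.5.) If $\phi\ge0$ is $C^2$ and $\sum_ka_k\partial_k^2\phi\le C(|\nabla\phi|+\phi)$, then $\phi$ is either positive or identically zero on the ball.
\end{enumerate}

\subsection{Consequences of regularity}

\begin{lemma}\label{lem:W}
Under Assumption~\ref{ass:reg}, $W_{kj}\le0$ for $j\ne k$, and the following hold.
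\begin{enumerate}[(i)]
\item There are $\delta>0$ and a smooth $r:\R\to[1,\infty)$ with $|r'|\le1$ such that, for all $k$ and $u$,
\[
\sum_jW_{kj}(u)r(u_j)+W_k(u)r'(u_k)-r''(u_k)\ge\delta .
\]
In case (b) we can take $r\equiv1$.
\item There is a smooth increasing $q$ with $\frac12\min\{1,e^t\}\le q(t)\le r(t)$ such that
\[
H(u):=\sum_k\big[q'(u_k)-W_k(u)q(u_k)\big]
\]
is bounded above and tends to $-\infty$ as $\max_ku_k\to\infty$.
\item For each $z\in(0,\infty)^n$, the function $B(\cdot,z)$ is convex on $\{s:s\ge z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sign of $W_{kj}$ is immediate.

\emph{(i)} In case (b), $r\equiv1$ works because the row sums of $\Lambda$ are positive. In case (a), let $r(t)=A+\sqrt{1+t^2}$ with $A\ge1$. We need $h_k''r+h_k'r'-r''\ge\delta$. Since $h_k$ is convex and $e^{-h_k}$ is integrable, $h_k'r'-r''$ exceeds a positive constant outside a compact interval. On that interval it suffices to take $A$ large.

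\emph{(ii)} In case (a), let $q(t)=\log(1+e^t)$. The function $e^th_k''(t)$ is nondecreasing, so $-h_k'(t)\le Ce^{-t}$ for $t\le0$. As $q\le e^t$ and $q'\le1$, each term $q'-h_k'q$ is bounded above. It tends to $-\infty$ as $t\to\infty$.

In case (b), let $q(t)=e^t/(1+e^t)$. Let $\mu$ be the mean of $u$ and $\ell_k>0$ the row sums of $\Lambda$. Then
\begin{equation}\label{eq:Wk}
W_k(u)=\ell_ku_k+\sum_{j\ne k}|\Lambda_{kj}|(u_k-u_j)-(\Lambda\mu)_k .
\end{equation}
Since $\Lambda$ is symmetric and $q$ is increasing, $\sum_kW_kq(u_k)\ge\sum_kq(u_k)[\ell_ku_k-(\Lambda\mu)_k]$. Each term on the right is bounded below and tends to infinity with $u_k$.

\emph{(iii)} Each function $s_kW_k$ is convex in $s$. In case (a) its second derivative is $(h_k''+h_k''')/s_k\ge0$. In case (b) this follows from \eqref{eq:Wk}, because $s_k\log s_k$ and $s_k\log(s_k/s_j)$ are convex. Fix $s^\circ\ge z$ and write
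\[
\Big(\frac{s_k}{z_k}-1\Big)W_k=\Big(\frac1{z_k}-\frac1{s_k^\circ}\Big)s_kW_k+\Big(\frac{s_k}{s_k^\circ}-1\Big)W_k .
\]
The first term is convex. The second terms, weighted by $\gamma_k$ and summed, have Hessian $\big((\gamma_k+\gamma_j)W_{kj}/(s_k^\circ s_j^\circ)\big)_{k,j}$ at $s^\circ$. This matrix is positive semidefinite in both cases.
\end{proof}

\subsection{The equation on a cube}

Let $Q=[-L,L]^n$. We call the sets $\{u_k=\pm L\}$ the \emph{$k$-faces} of $Q$. In this subsection $R_k$ and $g$ are general functions.

\begin{lemma}\label{lem:cube}
Let $R_k:[-L,L]\times\R\to\R$ and $g:\R\to\R$ be smooth. Suppose that $-\partial_pR_k$ and $-g'$ lie between two positive constants, and that $|R_k|+|\partial_tR_k|\le C(1+|p|)$. For any constants $p_k^\pm$, equation \eqref{eq:EL} has a solution $V\in C^2(Q)$ that is smooth in the interior and satisfies $\partial_kV=p_k^\pm$ on $\{u_k=\pm L\}$.
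\end{lemma}

\begin{proof}
Let $b(u)=\sum_kb_k(u_k)$ be a quadratic satisfying the boundary conditions. Let $\alpha$ be the exponent in (E1) for the bounds on $a_k:=-\partial_pR_k$. Let $X$ be the space of $\phi\in C^{2,\alpha}(Q)$ with $\partial_k\phi=0$ on the $k$-faces for all $k$. Even reflection in the faces extends each $\phi\in X$ to a periodic $C^{2,\alpha}$ function on $\R^n$. In particular, at a maximum of $\phi$ on $Q$ we have $\nabla\phi=0$ and $\partial_k^2\phi\le0$.

Put $N[V]:=\D V-g(V)+1$. Consider the set of $\vartheta\in[0,1]$ for which $N[b+\phi]=(1-\vartheta)N[b]$ has a solution $\phi\in X$. It contains $0$. We show that it is open and closed.

\emph{Openness.} For positive $a_k\in C^\alpha(Q)$, the map $\phi\mapsto\phi-\sum_ka_k\partial_k^2\phi$ is an isomorphism from $X$ to $C^\alpha(Q)$. Indeed, after even reflection, (E2) and the maximum principle bound $\|\phi\|_{C^{2,\alpha}}$ by the norm of the image. The method of continuity then reduces the claim to the periodic Laplacian. The derivative of $N$ at a solution has the form
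\[
\phi\mapsto-\sum_ka_k\partial_k^2\phi+\sum_kd_k\partial_k\phi+|g'(V)|\phi
\]
with $C^\alpha$ coefficients. It is a compact perturbation of an isomorphism, and it is injective by the maximum principle. So it is invertible, and the implicit function theorem applies.

\emph{Closedness.} It suffices to bound solutions $V=b+\phi$ in $C^{2,\alpha}(Q)$, uniformly in $\vartheta$. At a maximum of $\phi$ we have $\D V\ge\D b$, which bounds $g(V)$ from below and hence $V$ from above. A minimum gives the opposite bound.

The equation now reads $\sum_j\partial_j\rho_j=F_0$ with $|F_0|\le C(1+|\nabla V|)$. Multiply it by $\partial_k\zeta$, where $\zeta$ is smooth and vanishes near the $k$-faces. Since $\rho_j$ is constant on each $j$-face, two integrations by parts give $\int\partial_j\rho_j\,\partial_k\zeta=\int\partial_k\rho_j\,\partial_j\zeta$. Hence
\[
\sum_j\int_Qa_j\,\partial_j(\partial_k\phi)\,\partial_j\zeta=\int_QF\,\partial_k\zeta,\qquad |F|\le C(1+|\nabla V|).
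\]
Reflect $\partial_k\phi$ oddly in the $k$-faces, where it vanishes, and evenly in the other faces. This gives a periodic weak solution to which (E1) applies, so $\|\nabla V\|_{C^\alpha}\le C(1+\|\nabla V\|_\infty)$. Interpolating with the bound on $V$ yields a $C^{1,\alpha}$ bound. The $a_k$ are then bounded in $C^\alpha$, and (E2) applied to the even extension of $\phi$ gives the $C^{2,\alpha}$ bound.

The solution for $\vartheta=1$ is smooth in the interior by (E2).
\end{proof}

\subsection{Proofs for Section~\ref{sec:optimal}}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $r$, $\delta$, $q$ and $H$ be as in Lemma~\ref{lem:W}. Let $\eps_-$ and $\eps_+$ be the smallest and largest elasticities.

\emph{Step 1: a subsolution and the constants.} For $M\ge1$ and $v_0>\uv$, define
\[
\uV(u):=v_0+\sum_k\int_{-\infty}^{u_k}P_k(t,Mq(t))\,dt .
\]
Its wedges are $Mq(u_k)$, so $\D\uV=MH$. Choose $C_0\ge0$ and $t_0$ such that $H\le C_0$ everywhere and $H\le-1$ when $\max_ku_k>t_0$. Where $\max_ku_k\le t_0$, the lower bound on $q$ gives $\uV\le v_0+C_1M^{-1-\eps_-}$, with $C_1$ independent of $M$. Therefore
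\begin{equation}\label{eq:sub}
\D\uV\le g(\uV)-1\quad\text{on }\R^n,
\end{equation}
provided that $g(v_0+C_1M^{-1-\eps_-})\ge1+C_0M$.

If $\uv=-\infty$, take $M=1$ and $v_0$ very negative. This works because $g$ is convex and strictly decreasing. If $\uv=0$, take $v_0=C_1M^{-1-\eps_-}$ and $M$ large. This works because $g(2v_0)$ is then at least a constant times $M^{1+\eps_-}$.

Put $C_2:=e^{2+\eps_+}g(v_0)$. Fix $K>\max\{M,C_2/\delta\}$ and $v^*\ge v_0$ with $g(v^*)\le\frac12$. For $\lambda$ in a compact interval, choose $M$ and $v_0$ for its upper endpoint, and $K$ and $v^*$ for its lower endpoint.

For $t\in[u_k-1,u_k]$ we have $Mq(t)\le Kr(u_k)$. Hence $\uV(u)-v_0\ge e^{-2-\eps_k}P_k(u_k,Kr(u_k))$. Convexity and positivity of $g$ give $|g'(v)|(v-v_0)\le g(v_0)$ for $v\ge v_0$. Together these imply
\begin{equation}\label{eq:source}
|g'(\uV(u))|\,P_k(u_k,Kr(u_k))\le C_2 .
\end{equation}

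\emph{Step 2: the approximating problem.} Fix a large $L$. Let $v_1$ be the maximum of $v^*+\sum_kw_k^{1+\eps_k}$ on $Q$. Alter $g$ outside $[v_0,v_1]$ so that it is smooth and convex on $\R$, with derivative between two negative constants.

Take a compact interval in $(0,\infty)$ containing $P_k(t,\rho)$ for all $|t|\le L$ and $0\le\rho\le Kr(t)$. Outside this interval, alter the factor $(\beta_k/p)^{1/(1+\eps_k)}$ in $R_k$ so that it is smooth on $\R$, with derivative between two negative constants. By Lemma~\ref{lem:cube}, the altered equation has a solution $V\in C^2(Q)$ with
\[
\rho_k=Kr(-L)\ \text{ on }\{u_k=-L\},\qquad \rho_k=0\ \text{ on }\{u_k=L\}.
\]
The alterations do not affect \eqref{eq:sub} or \eqref{eq:source} on $Q$, since there $0<Mq<Kr$ and $v_0\le\uV\le v_1$.

We claim that $V\ge\uV$. The wedge $Mq$ of $\uV$ is smaller than that of $V$ on the lower faces and larger on the upper faces. So $\uV-V$ strictly increases inward from every face, and it has an interior maximum. There $\D V\le\D\uV$, and \eqref{eq:sub} gives $g(V)\le g(\uV)$. The maximum is thus nonpositive.

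\emph{Step 3: $0\le\rho_k\le Kr(u_k)$.} Let $a_k:=-\partial_pR_k(u_k,\partial_kV)$ and $b_{kj}:=a_j/a_k$. These are positive $C^1$ functions on $Q$, and $b_{kk}=1$. For $j\ne k$ we have $\partial_k\rho_j=-a_j\partial_j\partial_kV=b_{kj}\partial_j\rho_k$. Differentiating \eqref{eq:EL} in $u_k$ gives, in the interior,
\begin{equation}\label{eq:wedge}
\sum_j(\partial_j-W_j)\big(b_{kj}\partial_j\rho_k\big)-\sum_jW_{kj}\rho_j=g'(V)\,\partial_kV .
\end{equation}
For $\sigma\in\{-1,1\}$ and $\eta\ge0$, let
\[
\kappa_\eta:=\max_{k,\ u\in Q}\ \frac{\sigma\rho_k(u)}{r(u_k)+\eta|u|^2}.
\]
Suppose that $\kappa_0>K$ with $\sigma=1$, or that $\kappa_0>0$ with $\sigma=-1$. The same then holds for $\kappa_\eta$ when $\eta>0$ is small.

Let $(k,u)$ attain the maximum. By the boundary conditions, $u$ is not on a $k$-face. On a $j$-face with $j\ne k$, the derivative $\partial_jV$ is constant, so $\partial_j\rho_k=0$ and the ratio strictly increases inward. Hence $u$ is interior.

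At $u$, the function $\sigma\rho_k-\kappa_\eta(r(u_k)+\eta|u|^2)$ attains its maximum, zero. Moreover $\sigma\rho_j\le\kappa_\eta(r(u_j)+\eta|u|^2)$ and $W_{kj}\le0$ for $j\ne k$. Using these facts in \eqref{eq:wedge}, we obtain from Lemma~\ref{lem:W}(i) that
\[
\sigma g'(V)\partial_kV\le\kappa_\eta\Big[r''(u_k)-W_kr'(u_k)-\sum_jW_{kj}r(u_j)\Big]+O(\eta)\le-\kappa_\eta\delta+O(\eta).
\]
The error term depends on $L$ and $\|V\|_{C^2(Q)}$, which are fixed as $\eta\to0$.

If $\sigma=-1$, then $\rho_k<0$ and so $\partial_kV>0$. The left side is positive, a contradiction for small $\eta$. If $\sigma=1$, then $\partial_kV<P_k(u_k,Kr(u_k))$. Also $|g'(V)|\le|g'(\uV)|$, by Step 2 and convexity. By \eqref{eq:source} the left side is at least $-C_2>-K\delta$, again a contradiction.

\emph{Step 4: the upper bound.} By Step 3, $0<\partial_kV\le P_k(u_k,0)$, and the alteration of $R_k$ is inactive. Multiplying \eqref{eq:EL} by $f$ and integrating gives
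\[
\int_Q(g(V)-1)f=-Kr(-L)\sum_k\int_{Q\cap\{u_k=-L\}}f .
\]
The right side tends to zero as $L\to\infty$, because the marginal densities decay at least exponentially. So for large $L$ the minimum of $V$, which is attained at the lowest corner, is at most $v^*$. Since $\int_{-\infty}^{u_k}P_k(t,0)\,dt\le w_k^{1+\eps_k}$, the upper bound in \eqref{eq:bounds} follows. The alteration of $g$ is therefore inactive too, and $U$ satisfies \eqref{eq:ELs} on the closed cube $[e^{-L},e^L]^n$.

\emph{Step 5: convexity.} By \eqref{eq:z} and Step 3,
\[
\frac{e^{u_k}}{1+Kr(u_k)/\gamma_k}\le z_k\le e^{u_k},
\]
with equality on the left when $u_k=-L$ and on the right when $u_k=L$. Both bounds strictly increase in $u_k$, because $|r'|\le r$. Thus $U_k$ attains its minimum exactly on the lower $k$-face and its maximum exactly on the upper $k$-face.

For points $s',s''$ of the cube with midpoint $\bar s$, let $Z:=U(\bar s)-\frac12U(s')-\frac12U(s'')$. Suppose $Z$ has a positive maximum at $(s',s'')$. Its derivative in $s_k'$ is $\frac12[U_k(\bar s)-U_k(s')]$. This is zero if $s_k'$ is interior. If $s_k'=e^{-L}$, it is nonpositive by maximality and nonnegative because $U_k(s')$ is the minimum of $U_k$. The upper endpoint and the point $s''$ are treated in the same way. So $\nabla U$, and hence $z$, is the same at $s'$, $s''$ and $\bar s$.

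It follows that $s'$ lies on a given face if and only if $s''$ does. We can therefore multiply $s_k'$ and $s_k''$ by $1+t$, for all small $t$ of at least one sign, without leaving the cube. The first derivative of $Z$ in $t$ vanishes, so the second is nonpositive:
\[
\bar s_k^2\,U_{kk}(\bar s)\le\tfrac12(s_k')^2U_{kk}(s')+\tfrac12(s_k'')^2U_{kk}(s'').
\]
Since $s',s''\ge z$, Lemma~\ref{lem:W}(iii) gives $B(\bar s,z)\le\frac12B(s',z)+\frac12B(s'',z)$. Since $Z>0$ and $g$ is convex and strictly decreasing, $g(U(\bar s))<\frac12g(U(s'))+\frac12g(U(s''))$. These inequalities contradict \eqref{eq:ELs} at the three points. Hence $Z\le0$, and $U$ is convex.

\emph{Step 6: the limit.} On any fixed ball, Steps 2--4 confine $V$ to a compact subset of $(\uv,\infty)$ and $\nabla V$ to a compact subset of $(0,\infty)^n$, uniformly in large $L$. Apply (E1) to $\partial_kV$, as in the proof of Lemma~\ref{lem:cube}, and then apply (E2) repeatedly. This bounds all derivatives locally. A subsequence converges locally, with all derivatives, to a solution of \eqref{eq:EL} on $\R^n$. The limit is convex in $s$ and satisfies $V\ge\uV$, $0\le\rho_k\le Kr(u_k)$ and \eqref{eq:bounds}.

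Finally, suppose $\rho_k=0$ at some point. This is a minimum of $\rho_k$, so the left side of \eqref{eq:wedge} is nonnegative there. The right side is negative. Hence $\rho_k>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:verify}]
Nonnegative wedges bound earnings and disutility by $w_k^{1+\eps_k}$. With \eqref{eq:bounds}, this gives the required integrability. Let $\tilde V$ be the utility of another allocation satisfying the local constraints, and put $\phi:=\tilde V-V$. By concavity, the integrand of $J_\lambda(\tilde V)-J_\lambda(V)$ is at most
\[
\Big[\sum_k\rho_k\partial_k\phi+(g(V)-1)\phi-\Delta\Big]f,
\]
where $\Delta:=g(V)\phi-[\Psi(\tilde V)-\Psi(V)]/\lambda$ is nonnegative, and positive where $\phi\ne0$.

Let $\chi_N(u)=\chi(u/N)$, where $\chi:\R^n\to[0,1]$ is smooth, compactly supported and equal to one near zero. Testing \eqref{eq:EL} with $\chi_N\phi f$ gives
\[
\int\chi_N\Big[\sum_k\rho_k\partial_k\phi+(g(V)-1)\phi\Big]f=-\int\phi\sum_k\rho_k\,\partial_k\chi_N\,f .
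\]
By \eqref{eq:bounds}, the functions $\rho_k\partial_k\chi_N$ are uniformly bounded and tend to zero pointwise. As $\phi f$ is integrable, the right side tends to zero. Hence $J_\lambda(\tilde V)-J_\lambda(V)\le-\int\Delta f$, which proves the first claim. The displayed identity with $\phi\equiv1$ gives $\E[g(V)]=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V^\lambda$ be the solution from Proposition~\ref{prop:core}, with revenue $\mathcal R(\lambda)$ and welfare $\mathcal W(\lambda)$. By Lemma~\ref{lem:verify} it uniquely maximizes welfare plus $\lambda$ times revenue, subject to the local constraints. We show that $\mathcal R(\lambda)=G$ for some $\lambda$.

If $\lambda_i\to\lambda>0$, the uniform bounds and the estimates of Step 6 give subsequential limits of $V^{\lambda_i}$. Each limit satisfies \eqref{eq:EL} and \eqref{eq:bounds}, so it equals $V^\lambda$ by Lemma~\ref{lem:verify}. By dominated convergence, $\mathcal R$ is continuous.

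Since $\E[\Psi'(V^\lambda)]=\lambda$ and $V^\lambda$ is increasing, its value at $u=0$ tends to infinity as $\lambda\to0$. The bounds $0<\partial_kV^\lambda\le P_k(u_k,0)$ give $V^\lambda\ge V^\lambda(0)-n$. Hence $\mathcal R(\lambda)\to-\infty$.

Now take an incentive-compatible allocation with revenue $G'>G$ and welfare $\mathcal W'$. By revealed preference $\mathcal W$ is nonincreasing. So for $\lambda\ge1$,
\[
\lambda(\mathcal R(\lambda)-G')\ge\mathcal W'-\mathcal W(\lambda)\ge\mathcal W'-\mathcal W(1).
\]
Thus $\mathcal R(\lambda)>G$ for large $\lambda$, and the required $\lambda$ exists.

For this $\lambda$, the function $V^\lambda$ is the unique solution of the relaxed problem. By Lemma~\ref{lem:ic} it is incentive compatible and is the unique solution of \eqref{eq:P}. This also gives (i).

The earnings map is an injective local diffeomorphism by Lemma~\ref{lem:ic}. It is proper because
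\begin{equation}\label{eq:ybounds}
w_k^{1+\eps_k}\big(1+Kr(u_k)/\gamma_k\big)^{-\eps_k}\le y_k\le w_k^{1+\eps_k}.
\end{equation}
It is therefore onto $(0,\infty)^n$. The tax defined by $T(y(w))=\sum_ky_k(w)-c(w)$ is smooth and implements the optimum. Its marginal rates are the $\tau_k$, which lie in $(0,1)$ because $0<\rho_k<\infty$. This gives (ii).

Convexity of $U$ makes $z_k$ nondecreasing in $s_k$. So \eqref{eq:z} gives $\partial\log y_k/\partial\log s_k\ge2$, which is (iii).
\end{proof}

\subsection{Proofs for Section~\ref{sec:joint}}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
We first show that the solution $V$ on the cube $Q$, from the proof of Proposition~\ref{prop:core}, is supermodular. Under independence, $\D V=D_1+D_2$, where $D_k:=\partial_k\rho_k-h_k'\rho_k$. The term $D_k$ is a function of $(u_k,\partial_kV,\partial_k^2V)$ alone, and it decreases in the last argument.

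For $u\le u'$ in $Q$, put $\xi=(u_1,u_2')$ and $\xi'=(u_1',u_2)$. Suppose that
\[
V(u)+V(u')-V(\xi)-V(\xi')
\]
has a negative minimum. Then $u_1<u_1'$ and $u_2<u_2'$. We have $\partial_1V(u)=\partial_1V(\xi)$, by the first-order condition if $u_1>-L$ and by the boundary condition otherwise. The second-order condition in $u_1$ then gives $\partial_1^2V(u)\ge\partial_1^2V(\xi)$. Hence $D_1(u)\le D_1(\xi)$. Varying $u_1'$, $u_2$ and $u_2'$ gives in the same way
\[
D_1(u')\le D_1(\xi'),\qquad D_2(u)\le D_2(\xi'),\qquad D_2(u')\le D_2(\xi).
\]
Adding these four inequalities and using \eqref{eq:EL},
\[
g(V(u))+g(V(u'))\le g(V(\xi))+g(V(\xi')).
\]
But $V(u)\le\min\{V(\xi),V(\xi')\}$ and $V(u')<V(\xi)+V(\xi')-V(u)$. Since $g$ is convex and strictly decreasing, the reverse inequality holds strictly. This contradiction proves the claim.

Letting $L\to\infty$, the optimum satisfies $\omega:=\partial_1\partial_2V\ge0$. Applying $\partial_1\partial_2$ to \eqref{eq:EL} gives
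\[
\sum_k\partial_k(\partial_k-h_k')(a_k\omega)+g'(V)\,\omega=-g''(V)\,\partial_1V\,\partial_2V\le0 .
\]
By (E3), either $\omega>0$ everywhere or $\omega\equiv0$. In the second case $g''$ vanishes on the range of $V$, which contains a half-line because $V\ge\uV$. This is impossible for a positive, strictly decreasing $g$. So $\omega>0$, and the theorem follows from \eqref{eq:sign} and \eqref{eq:env}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Here $\Lambda_{12}<0$ and $r\equiv1$, so $0<\rho_k\le K$. Also $0<g(V)\le g(v_0)$. Let $f_2$ and $F_2$ be the density and distribution function of $u_2$. Multiply \eqref{eq:EL} by $f$ and integrate over $\{u_2<t\}$, and then over $\{u_2>t\}$. This gives
\begin{equation}\label{eq:mills}
\E[\rho_2\mid u_2=t]\le\frac{\min\{g(v_0)F_2(t),\,1-F_2(t)\}}{f_2(t)}\longrightarrow0\quad\text{as }t\to\pm\infty .
\end{equation}
Integrating \eqref{eq:EL} without a weight over any unit square $I$ gives
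\begin{equation}\label{eq:square}
\Big|\int_I(W_1\rho_1+W_2\rho_2)\,du\Big|\le C,
\end{equation}
with $C$ independent of $I$.

Fix $a\in\R$ and suppose that $\partial_1\partial_2V\ge0$ on $(-\infty,a]^2$. On this quadrant each wedge is nonincreasing in the other spouse's ability. So on the strip $[a-1,a]\times(-\infty,a]$ we have $\rho_1\ge\rho_*$ for a constant $\rho_*>0$, and
\[
\rho_2(u_1,t)\le\frac{\E[\rho_2\mid u_2=t]}{\Pr(u_1\le a-1\mid u_2=t)}.
\]
As $t\to-\infty$ the denominator tends to one, because the correlation is positive. By \eqref{eq:mills}, $\rho_2$ tends to zero uniformly across the strip. On $I=[a-1,a]\times[t-1,t]$ we have $W_1=\Lambda_{12}t+O(1)$ and $W_2=O(|t|)$. The integral in \eqref{eq:square} is then at least $(\rho_*|\Lambda_{12}|-o(1))|t|$, a contradiction.

Suppose next that $\partial_1\partial_2V\le0$ on $[a,\infty)^2$. Each wedge is now nondecreasing in the other spouse's ability. On $[a,a+1]\times[a,\infty)$, the wedge $\rho_1$ is again bounded away from zero. Conditioning on $u_1\ge a+1$ shows that $\rho_2\to0$ there as $u_2\to\infty$. The integral in \eqref{eq:square} now tends to $-\infty$, a contradiction.

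Since $a$ is arbitrary, \eqref{eq:sign} and \eqref{eq:ybounds} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Describe a type by $t=-\theta\in(-\infty,0)^2$ and its bundle by $(V(t),x(t))$, as in the proof of Lemma~\ref{lem:ic}. Let $Y(x_k)$ be the earnings corresponding to $x_k$. The function $Y$ is strictly concave, with $Y'(0)=\infty$ and $Y'(\infty)=0$. Put $\Sigma_a(\xi):=Y(\xi)+a\xi$, with maximizer $x_a^*$, and $\Phi(v):=-e^{-v}-v$. Welfare plus revenue is
\[
J=\E\big[\Sigma_{t_1}(x_1)+\Sigma_{t_2}(x_2)+\Phi(V)\big].
\]
Incentive compatibility says that each affine function $\pi_t(t'):=V(t)+x(t)\cdot(t'-t)$ lies below $V$. With finitely many types, $J$ is strictly concave and coercive in $(V,x)$, and the constraints are linear. So $J$ has a unique maximizer, which is symmetric in the spouses when their abilities are i.i.d.

\emph{Step 1: two ability levels.} Let each $t_k$ equal $l$ or $h$ with equal probability, where $l<h<0$, and put $\Delta=h-l$. Choose $v_0$ and $\xi_0,\xi_1>0$ to maximize
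\[
2\Sigma_l(\xi_0)+2\Sigma_l(\xi_1)+\Phi(v_0)+2\Phi(v_1)+\Phi(v_2),\qquad v_1:=v_0+\Delta\xi_0,\quad v_2:=v_1+\Delta\xi_1 .
\]
With $g_i:=e^{-v_i}$, the first-order conditions are
\[
g_0+2g_1+g_2=4,\qquad 2\Sigma_l'(\xi_0)=\Delta(g_0-1),\qquad 2\Sigma_l'(\xi_1)=\Delta(1-g_2).
\]
Hence $g_0>1>g_2$ and $\xi_1<x_l^*<x_h^*$. If $\xi_1\le\xi_0$, strict convexity of $e^{-v}$ gives $g_0+g_2>2g_1$. Then $g_0-1>1-g_2$, so $\xi_0<\xi_1$, a contradiction. Thus $\xi_0<\xi_1<x_h^*$.

Give type $(l,l)$ utility $v_0$ and $x=(\xi_0,\xi_0)$. Give type $(h,l)$ utility $v_1$ and $x=(x_h^*,\xi_1)$, and treat $(l,h)$ symmetrically. Give type $(h,h)$ utility $v_2$ and $x=(x_h^*,x_h^*)$. This allocation is incentive compatible because $\xi_0<\xi_1<x_h^*$. It satisfies the Kuhn--Tucker conditions for $4J$, with multiplier $(g_0-1)/2$ on each adjacent constraint toward $(l,l)$ and $(1-g_2)/2$ on each adjacent constraint from $(h,h)$. It is therefore the maximizer.

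\emph{Step 2: a rare third level.} Fix $d\in(0,\Delta/2)$ with $v_2-2dx_h^*>0$, which is possible because $g_2<1$. Add the level $m=h-d$ with probability $\eta$, keeping $l$ and $h$ equally likely. The new types could simply choose among the four bundles of Step 1, and each type's contribution to $J$ is bounded above. So as $\eta\to0$, the optimal bundles of the four old types converge to those of Step 1. We show that $V$ is not supermodular for small $\eta$.

First, $V(h,m)$ is at least $\pi_{(h,l)}(h,m)$, and at most the linear interpolation of $V(h,l)$ and $V(h,h)$. So $V(h,m)=V(m,h)\to v_2-d\xi_1$, and
\begin{equation}\label{eq:needed}
V(h,m)+V(m,h)-V(h,h)\longrightarrow v_2-2d\xi_1 .
\end{equation}

Second, $V(m,m)\ge\pi_{(h,h)}(m,m)>0$ for small $\eta$, so $\Phi'(V(m,m))<0$. Lowering $V(m,m)$ would raise $J$. Hence $V(m,m)=\pi_t(m,m)$ for some type $t\ne(m,m)$. There are two cases.

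Suppose $t_1=h$; the case $t_2=h$ is symmetric. Then $x_1(t)\ge x_h^*$, since raising $x_1(t)$ with $V(t)$ fixed lowers $\pi_t$ weakly at all types. So
\[
\pi_t(m,m)\le V(h,m)-dx_h^*\longrightarrow v_2-d\xi_1-dx_h^*<v_2-2d\xi_1 .
\]

Otherwise $t$ is $(l,l)$, $(l,m)$ or $(m,l)$. Let $\pi^0$ be the limit of $\pi_{(l,l)}$. It agrees with the limit of $V$ at $(l,l)$, $(l,h)$ and $(h,l)$. The affine function $\pi_{(l,m)}-\pi^0$ is thus at most $o(1)$ at these three points, and it is at least $-o(1)$ at $(l,m)$. It follows that it is $o(1)$ on the segment from $(l,l)$ to $(l,h)$, and at most $o(1)$ at $(m,m)$. The same holds for $\pi_{(m,l)}$. So in this case
\[
\limsup\pi_t(m,m)\le v_0+2(\Delta-d)\xi_0=v_2-2d\xi_1-(\Delta-2d)(\xi_1-\xi_0)<v_2-2d\xi_1 .
\]

By \eqref{eq:needed}, in both cases $V(m,m)+V(h,h)<V(h,m)+V(m,h)$ for small $\eta$. Fix such an $\eta$. Let $J^*$ be the maximum of $J$ on this nine-point grid. Let $J^-$ be the maximum over incentive-compatible allocations with supermodular $V$. This set is closed and excludes the unique maximizer, so $J^-<J^*$.

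\emph{Step 3: a smooth density.} Draw the two coordinates independently as follows. With probability $1-\kappa$, draw from the three levels and add independent noise $\zeta_k$ that has a smooth density supported in $[-\kappa,\kappa]$. With probability $\kappa$, draw a lognormal ability. For small $\kappa>0$, ability has a smooth positive density and untaxed earnings have a finite mean.

Take any incentive-compatible allocation with supermodular $V$. The averages $\E[V(t+\zeta)]$ and $\E[x(t+\zeta)]$ define an incentive-compatible allocation on the grid with supermodular utility. By Jensen's inequality, the expected objective on the perturbed grid is at most the objective of this averaged allocation plus $\kappa\,\E[x_1+x_2]$. The remaining types contribute at most $O(\kappa)$, since each type's contribution is bounded above by an integrable function. By coercivity on the grid, $J\le J^-+o(1)$ as $\kappa\to0$, uniformly over these allocations.

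Next, mix the grid optimum, in the variables $(V,x)$, with a small weight on the allocation without taxes. This makes all grid incentive constraints strict and keeps the value above $J^-$. Offer the resulting nine bundles, together with a bundle that has zero earnings and very low consumption. For small $\kappa$, every type on the perturbed grid chooses the intended bundle, and the contributions of all other types are bounded. So for small $\kappa$ this menu has a strictly higher $J$ than every allocation with supermodular $V$.

Let $G$ be the revenue of this menu. Any negatively joint tax that raises at least $G$ induces a supermodular $V$, and so it yields strictly lower welfare than the menu.
\end{proof}

\end{document}
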